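\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Deformations of Non-Projective Minimal Models and Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth, complete complex variety with a holomorphic symplectic form is birational and deformation equivalent to a projective symplectic manifold, and that its general deformation is K\"ahler. More generally, let $X$ be a smooth, complete variety with nef canonical class. If some projective minimal model $Y$ of $X$ is unobstructed, then $X$ and $Y$ have the same Kuranishi space, and all small deformations of $X$ lie in Fujiki's class $\mathcal{C}$. Both statements come from one technical result: any deformation of $Y$ over a smooth base is bimeromorphic to a deformation of $X$. We also use it to show that a conical symplectic singularity with a proper symplectic resolution has a projective one.
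\end{abstract}

\section{Introduction}

We work over $\CC$. A variety is an integral, separated scheme of finite type, and it is not assumed to be quasi-projective. Smooth, complete varieties are Moishezon manifolds, so they belong to Fujiki's class $\mathcal{C}$ of compact manifolds bimeromorphic to K\"ahler ones. Non-projective examples with trivial canonical class are easy to find. Take a flop $Y \to Z \leftarrow Y^+$ of projective Calabi--Yau manifolds such that $\mathrm{Sing}(Z)$ is disconnected, and resolve one component as in $Y$ and the others as in $Y^+$. Partial flops also produce non-K\"ahler symplectic manifolds \cite{OS}, and zonotopal tilings produce non-projective symplectic resolutions \cite{AP}.

Villalobos-Paz showed in \cite{VP} that rational curves account for the non-projectivity of a Moishezon manifold; see \cite{HLX} for a K\"ahler criterion in class $\mathcal{C}$. On a K\"ahler symplectic manifold, all curves disappear under a general deformation. Huybrechts used this in \cite{Huy} to prove that birational projective hyperk\"ahler manifolds are deformation equivalent, and Namikawa \cite{Nam06} and Bakker--Lehn \cite{BL} treated singular varieties. One may therefore hope that the non-projectivity of a symplectic variety can always be deformed away.

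The difficulty is that a small deformation of a Moishezon manifold can leave class $\mathcal{C}$, as Campana \cite{Cam} and LeBrun--Poon \cite{LP} showed. Outside this class the criteria above do not apply, and there are simply connected compact symplectic manifolds with no K\"ahler structure \cite{Guan}. We show that for symplectic varieties this difficulty does not arise.

\begin{thm}\label{t:symp} Suppose that $X$ is a smooth, complete variety with a holomorphic symplectic form. Then:
\begin{enumerate}
\item $X$ has a projective minimal model, and every such model $Y$ is smooth;
\item the Kuranishi spaces $\Def(X)$ and $\Def(Y)$ are smooth and can be identified, so that the two Kuranishi families are fibrewise bimeromorphic, and isomorphic outside a proper analytic subset of the base.
\end{enumerate}
In particular, all small deformations of $X$ lie in class $\mathcal{C}$, and the general one is K\"ahler.
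\end{thm}

Here a minimal model is allowed, a priori, to have $\QQ$-factorial terminal singularities. No assumption is made on $\pi_1(X)$ or on $h^{2,0}(X)$. It follows that topology and Hodge theory cannot detect the non-projectivity of $X$:

\begin{cor}\label{c:coh} With $X$ and $Y$ as above, there is a diffeomorphism $X \cong Y$ that preserves Chern classes and the Hodge decomposition. In particular, some line bundle on $X$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.
\end{cor}

The stability of class $\mathcal{C}$ holds beyond the symplectic case.

\begin{thm}\label{t:nef} Suppose that $X$ is a smooth, complete variety such that $K_X$ is nef, and that $\Def(Y)$ is smooth for some projective minimal model $Y$ of $X$. Then $\Def(X) \cong \Def(Y)$, and the Kuranishi families are fibrewise bimeromorphic. All small deformations of $X$ lie in class $\mathcal{C}$. If $H^2(X, \cO_X)=0$, then they are again varieties.
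\end{thm}

\begin{cor}\label{c:cy} Suppose that $X$ is a smooth, complete variety with $K_X \sim 0$, birational to a projective manifold $Y$ with $K_Y \sim 0$. Then every small deformation of $X$ is bimeromorphic to a small deformation of $Y$, and conversely.
\end{cor}

Results of this kind for projective varieties are proved by deforming extremal contractions, as in \cite{KM92} and \cite{Kol}. In our setting we do not know that $X$ has any contraction, so we have no direct way of pushing a deformation from $X$ to $Y$. We go in the opposite direction. Each point of $X$ has a neighbourhood that is open in some projective minimal model $Y_i$. The $Y_i$ are connected to $Y$ by flops, so they deform along with $Y$. A Hartogs argument lets us glue the deformed neighbourhoods, and this gives:

\begin{thm}\label{t:tech} Suppose that $X$ is a smooth, complete variety such that $K_X$ is nef, and that $Y$ is a projective minimal model of $X$. Then every deformation of $Y$ over a smooth germ is fibrewise bimeromorphic to a deformation of $X$.
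\end{thm}

Section 2 contains the proof. In Section 3 we check that the deformations obtained in this way account for all of $H^1(X, T_X)$, and we deduce Theorems \ref{t:symp} and \ref{t:nef}. The same construction works over an affine base, and in Section 4 it yields:

\begin{thm}\label{t:cone} Suppose that a conical symplectic variety $B$ admits a proper, crepant, birational morphism from a smooth variety. Then $B$ admits a projective crepant resolution.
\end{thm}

Our results do not settle the general question of whether small deformations of a Moishezon manifold of non-negative Kodaira dimension stay in class $\mathcal{C}$. We use that $X$ is a scheme and that $K_X$ is nef, and we have not been able to remove the hypothesis on $\Def(Y)$ from Theorem \ref{t:nef}.

\section{Technical Results on Deformations of Minimal Models}

We treat the global and the local situations together. In this section we assume: \\

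$(\dagger)$ $X$ is a smooth variety of dimension $n$, and $X \to B$ is a proper morphism. Either (a) $B$ is a point and $K_X$ has non-negative degree on every curve, or (b) $B$ is affine with Gorenstein canonical singularities and $X \to B$ is birational and crepant. We fix a point $b \in B$, a smooth analytic germ $(S,0)$, and a flat deformation $\cB \to S$ of the germ $(B,b)$. In case (a) this means that $\cB = S$. \\

\begin{nota} A \emph{projective minimal model} of $X$ is a variety $Y$, projective over $B$, together with a birational map $X \dashrightarrow Y$ over $B$, such that $Y$ is $\QQ$-factorial and terminal and $K_Y$ is nef over $B$. If $Y$ is any variety proper over $B$, a \emph{deformation} of $Y$ is a complex space $\cY$, proper over $\cB$ and flat over $S$, whose fibre over $0$ is the part of $Y$ lying over the germ $(B,b)$. We write $Y_t$ for the fibre over $t \in S$, and we shrink $\cB$ and $S$ whenever needed.
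\end{nota}

We use the following results. Two projective minimal models are connected by a sequence of flops over $B$; this is \cite{Kaw08} in case (a), and Corollary 1.1.3 in \cite{BCHM} in case (b). For a projective morphism of complex spaces, the relative log canonical algebra of a klt pair with rational boundary is locally finitely generated \cite{Fuj}. Finally, let $T$ be a reduced Cartier divisor in a normal space $M$ with $K_M$ Cartier. Then $(M,T)$ is plt near $T$ if and only if $T$ is normal and klt. This is inversion of adjunction, 5.50 and 5.51 in \cite{KM}, and it holds for complex spaces as well.

The first lemma is close to the argument of \cite{VP}, in that we run an MMP on a projective resolution. Here the MMP is run over $B$, so that projectivity is never lost.

\begin{lem}\label{l:chart} Suppose that $(\dagger)$ holds, and let $V \subset X$ be a non-empty affine open set. Then there is a projective minimal model $Y$ such that $X \dashrightarrow Y$ restricts to an open immersion on $V$. Moreover, $K_Y$ is Cartier, and $K_X$ and $K_Y$ have the same pullback to a common resolution.
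\end{lem}
\begin{proof} Compactify $V$ to a variety projective over $B$. After resolving its singularities and the indeterminacy of its map to $X$, we get a birational morphism $p: W \to X$ that is an isomorphism over $V$, with $W$ smooth and projective over $B$. Put $P = p^*K_X$ and write $K_W = P + E$. The divisor $E$ is effective, its support is the exceptional locus of $p$, and it misses $V$.

Let $A$ be ample on $W$, and write $A = p^*p_*A - A'$ with $A'$ exceptional. Choose a rational $\epsilon > 0$ such that $E - \epsilon A'$ is effective with the same support as $E$, and set
\[ M = K_W + 2nP + \epsilon A. \]
If $G \sim_{\QQ} M$ is effective, then $G - E + \epsilon A'$ is numerically trivial over $X$ and has effective pushforward. By the Negativity Lemma, $G \geq E - \epsilon A'$. Thus every component of $E$ lies in the stable base locus of $M$.

The divisor $2nP + \epsilon A$ is ample and $M$ is big. By \cite{BCHM}, the $M$-MMP over $B$ with scaling of $A$ ends with a variety $Y$ on which the transform of $M$ is semiample. Hence this MMP contracts all of $E$.

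We claim that, at every stage, the transform of $P$ is a nef Cartier divisor and the next step is $P$-trivial. We use the same letters for the transforms. The contracted ray $R$ satisfies $M \cdot R < 0$ and $A \cdot R > 0$, so $(K + 2nP) \cdot R < 0$. Since $P$ is nef, $R$ is $K$-negative, and by \cite{Kaw91} it is spanned by a curve $C$ with $K \cdot C \geq -2n$. As $P \cdot C$ is a non-negative integer, it must be $0$. By the Contraction Theorem, $P$ descends to a nef Cartier divisor, which proves the claim.

It follows that $E \cdot R = K \cdot R < 0$ at every step. Each contracted curve therefore lies in the support of $E$, and $V$ is never modified. All steps are $K$-negative, so $Y$ is $\QQ$-factorial and terminal. Finally, $K_Y$ is the transform of $P$, because $E$ has been contracted.
\end{proof}

Flops preserve the pullback of the canonical divisor and its Cartier index. So the last sentence of Lemma \ref{l:chart} holds for every projective minimal model $Y$. Since $X$ and $Y$ are terminal, $X \dashrightarrow Y$ is then an isomorphism in codimension $1$.

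Next we deform flops. For threefolds this is done in \cite{KM92}, and our argument follows the same lines as \cite{KM92} and \cite{Kol}. We include it because the flopped divisor need not extend to the deformation.

\begin{lem}\label{l:flop} Suppose that $Y \xrightarrow{f} Z \xleftarrow{f^+} Y^+$ is a flop of projective minimal models, and that $\cY$ is a deformation of $Y$. Then $f$ and $f^+$ extend to bimeromorphic morphisms of deformations $\cY \xrightarrow{F} \cZ \xleftarrow{F^+} \cY^+$, such that:
\begin{enumerate}
\item every line bundle on $Y$ extends to a neighbourhood in $\cY$ of any given fibre of $f$, and the germ of the extension is unique up to isomorphism;
\item $F$ is an isomorphism near every point where $f$ is, and $F^+$ is an isomorphism over every open set over which $F$ is.
\end{enumerate}
\end{lem}
\begin{proof} The variety $Z$ is Gorenstein and terminal, so $R^1f_*\cO_Y = 0$. In case (a), the extension $F: \cY \to \cZ$ exists by 11.4 in \cite{KM92}. In case (b) we construct it below.

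Choose coordinates $t_1, \ldots, t_d$ on $S$, and let $\cZ^k \subset \cZ$ be defined by $t_{k+1} = \cdots = t_d = 0$. These spaces are normal and Gorenstein. By inversion of adjunction and induction on $k$, the pair $(\cZ^k, \cZ^{k-1})$ is plt and $\cZ^k$ is klt. In the same way $\cY$ is klt. Both $\cY$ and $\cZ$ then have rational singularities. By flatness, $F$ is an isomorphism near every point where $f$ is, so $F$ is bimeromorphic and small. For $z \in Z$, the exponential sequence gives
\[ (R^1F_*\cO_{\cY}^*)_z \cong H^2(f^{-1}(z), \ZZ) \cong (R^1f_*\cO_Y^*)_z, \]
which proves (1).

In case (b), the preceding paragraph applies to $\Pi: \cY \to \cB$ in place of $F$. So the pullback $L$ of a very ample line bundle on $Z$ extends to a line bundle $\mathcal{L}$ on $\cY$. The higher direct images of $L^m$ on $B$ vanish for $m \geq 0$ by Kawamata--Viehweg vanishing. Hence $\Pi_*\mathcal{L}^m$ is flat over $S$ and all sections of $L^m$ lift. We then take $\cZ = \mathrm{Projan} \bigoplus_m \Pi_*\mathcal{L}^m$.

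We now construct $\cY^+$. Let $H$ be a Cartier divisor on $Y$ whose transform on $Y^+$ is ample, so that $-H$ is $f$-ample. Over a small Stein neighbourhood of $z$, extend $\cO_Y(H)$ to $\cH$. Then $\cH^{-1}$ is $F$-ample, and $K_{\cY} \sim 0$. If $D \in |\cH|$, then $(\cY, \delta D)$ is klt for small $\delta > 0$, so $\bigoplus_m F_*\cH^m$ is finitely generated near $z$. Let $\cY^+$ be its $\mathrm{Projan}$. This is the unique normal, small modification of $\cZ$ on which the transform of $\cH$ is $\QQ$-Cartier and relatively ample; see 6.2 in \cite{KM}. By the uniqueness in (1), these local modifications glue over a neighbourhood of $Z$. Assertion (2) is clear from the construction.

It remains to identify the central fibre. Let $T^k \subset \cY^+$ be the preimage of $\cZ^k$. We show by descending induction that $T^k$ is normal and that $T^k \to \cZ^k$ is bimeromorphic and crepant. This holds for $k=d$. If it holds for $k$, then $(T^k, T^{k-1})$ is crepant over the plt pair $(\cZ^k, \cZ^{k-1})$. Hence $T^{k-1}$ has no exceptional component, and $(T^k, T^{k-1})$ is plt. So $T^{k-1}$ is normal, and it is crepant over $\cZ^{k-1}$ by adjunction.

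In particular, $t_d, \ldots, t_1$ is a regular sequence on $\cY^+$, which is therefore flat over $S$. Since $Z$ is terminal, $T^0 \to Z$ is small. The transform of $H$ is relatively ample on $T^0$, so $T^0 = Y^+$.
\end{proof}

A chain of flops may remove an open set and later restore it. The next lemma shows that the deformed chain then restores a whole neighbourhood.

\begin{lem}\label{l:hartogs} Suppose that $\cM \to S$ is a submersion of complex manifolds with central fibre $M$, and that $\phi: \cM \dashrightarrow \cN$ is a meromorphic map to a complex space. Let $\Sigma \subset M$ be an analytic subset of codimension at least $2$ in $M$. Assume that $\phi$ is holomorphic at every point of $M \setminus \Sigma$, and that its restriction to $M \setminus \Sigma$ extends to a holomorphic map $\phi_0$ on $M$. Then $\phi$ is holomorphic at every point of $M$.
\end{lem}
\begin{proof} Let $x \in \Sigma$, and let $N$ be a neighbourhood of $\phi_0(x)$ that is a closed subspace of a ball. Near $x$, write $\cM$ as a product $\CC^2 \times Q$ with $x = (0,0)$, so that the slice $\CC^2 \times \{0\}$ lies in $M$ and meets $\Sigma$ only at $x$. Take a small closed ball $\mathbb{B} \subset \CC^2$ about $0$ such that $\phi_0(\mathbb{B} \times \{0\}) \subset N$.

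The sphere $\partial \mathbb{B} \times \{0\}$ is compact. So, after shrinking $Q$, the map $\phi$ is holomorphic with values in $N$ on a neighbourhood of $\partial \mathbb{B} \times Q$. By Hartogs' theorem, it extends to a holomorphic map on $\mathbb{B} \times Q$. The extension takes values in $N$, by the maximum principle and the identity theorem. Its graph lies in the graph of $\phi$, again by the identity theorem, so it agrees with $\phi$.
\end{proof}

\begin{thm}[cf.\ Theorem \ref{t:tech}]\label{t:glue} Suppose that $(\dagger)$ holds, that $Y$ is a projective minimal model of $X$, and that $\cY$ is a deformation of $Y$. Then there are a deformation $\cX$ of $X$ and a bimeromorphic map $\cX \dashrightarrow \cY$ over $\cB$, such that:
\begin{enumerate}
\item $\cX \dashrightarrow \cY$ is an isomorphism near a common open subset $U$ of $X$ and $Y$, whose complement in each has codimension at least $2$, and it is bimeromorphic on every fibre;
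\item there are finitely many $\cY_i$, each obtained from $\cY$ by repeated use of Lemma \ref{l:flop}, such that at every point of $\cX$ one of the maps $\cX \dashrightarrow \cY_i$ is a local isomorphism.
\end{enumerate}
\end{thm}
\begin{proof} Cover $X$ by finitely many affine open sets $V_i$. By Lemma \ref{l:chart}, each $V_i$ is open in a projective minimal model $Y_i$. Connect $Y$ to each $Y_i$ by a chain of flops. Let $U \subset X$ be the largest open set that is identified with an open subset of every variety in these chains, including the bases of the flops. Its complement in each of them has codimension at least $2$.

Lemma \ref{l:flop} gives deformations $\cY_i$ of $Y_i$ and bimeromorphic maps $\phi_i: \cY_i \dashrightarrow \cY$ that are isomorphisms near $U$. Put $\phi_{ij} = \phi_j^{-1} \circ \phi_i$. The morphism $\cY_i \to S$ is a submersion along $V_i$, and $\phi_{ij}$ restricts to the identity of $U \cap V_i \cap V_j$. By Lemma \ref{l:hartogs}, $\phi_{ij}$ is holomorphic along all of $V_i \cap V_j$. The same is true of $\phi_{ji}$, so both are local isomorphisms there.

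The $\phi_{ij}$ satisfy the cocycle condition, and on the central fibre they are the gluing maps of $X$. Cover the compact fibre of $X$ over $b$ by finitely many coordinate balls, each relatively compact in some $V_i$, and take product neighbourhoods of these in the corresponding $\cY_i$. After shrinking, the $\phi_{ij}$ are transition functions for a complex manifold $\cX$, with a submersion to $S$ and a morphism to $\cB$. The fibre of $\cX$ over $b$ is compact, so after shrinking again $\cX \to \cB$ is proper. Thus $\cX$ is a deformation of $X$, and (2) holds by construction.

The $\phi_i$ glue to a meromorphic map $\cX \dashrightarrow \cY$, whose graph $\Gamma$ is proper over $\cY$. Let $u \in U$. Each $\phi_i^{-1}$ is a local isomorphism at $u$ and sends $u$ to $u$. So the fibre of $\Gamma$ over $u \in \cY$ is a single point, and both projections from $\Gamma$ are isomorphisms near it. This proves (1).
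\end{proof}

\begin{rmk} The assumption that $X$ is a scheme enters only through the affine cover. It is exactly what this construction needs: by Lemma \ref{l:chart} and its proof, a point of a Moishezon manifold with nef canonical class lies in a projective minimal model if and only if it has an affine Zariski neighbourhood.
\end{rmk}

\section{A Comparison of Kuranishi Spaces}

In this section we are in case (a) of $(\dagger)$, and all cohomology is analytic. We keep the notation of Theorem \ref{t:glue}.

\begin{lem}\label{l:first} For every $\kappa \in H^1(X, T_X)$, there is a class in $H^1(Y_{\reg}, T_{Y_{\reg}})$ with the same restriction to $U$.
\end{lem}
\begin{proof} Take a common resolution $p: W \to X$, $q: W \to Y$ that is an isomorphism over $U$. The identity of $\omega_U$ extends to an isomorphism $p^*\omega_X \cong q^*\omega_Y$. Since $T_X \cong \Omega_X^{n-1} \otimes \omega_X^{-1}$, we can represent $\kappa$ by a $\bar{\partial}$-closed $(n-1,1)$-form $\eta$ with values in $\omega_X^{-1}$. Then $p^*\eta$ has values in $q^*\omega_Y^{-1}$. Its pushforward to $Y_{\reg}$ is a $\bar{\partial}$-closed $(n-1,1)$-current with values in $\omega_Y^{-1}$, and it equals $\eta$ on $U$. We take the Dolbeault class of this current.
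\end{proof}

\begin{thm}[cf.\ Theorem \ref{t:nef}]\label{t:kur} Suppose that $X$ is a smooth, complete variety such that $K_X$ is nef, and that $\Def(Y)$ is smooth for some projective minimal model $Y$. Let $\cY \to S$ be the Kuranishi family of $Y$. Then the family $\cX \to S$ of Theorem \ref{t:glue} is the Kuranishi family of $X$. Its fibres lie in class $\mathcal{C}$, and they are varieties if $H^2(X, \cO_X) = 0$.
\end{thm}
\begin{proof} The variety $Y$ is Cohen--Macaulay and smooth in codimension $2$. By a theorem of Schlessinger \cite{Sch}, restriction therefore identifies $T_0S$ with $H^1(Y_{\reg}, T_{Y_{\reg}})$. The complement of $U$ has codimension at least $2$, so both this group and $H^1(X, T_X)$ inject into $H^1(U, T_U)$. Since $\cX$ and $\cY$ agree near $U$, the Kodaira--Spencer map $T_0S \to H^1(X, T_X)$ of $\cX$ is compatible with these injections. It is thus injective, and it is surjective by Lemma \ref{l:first}.

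The classifying map $S \to \Def(X) \subset H^1(X, T_X)$ now has smooth source and bijective differential. Hence $\Def(X)$ is smooth and the map is an isomorphism of germs.

Small deformations of a projective variety with rational singularities are K\"ahler spaces; see \cite{Bin} and \cite{Nam01b}. As $X_t$ is bimeromorphic to $Y_t$, it lies in class $\mathcal{C}$.

Finally, assume that $H^2(X, \cO_X) = 0$. Then $H^2(Y_i, \cO_{Y_i}) = 0$, so ample line bundles extend and the fibres of each $\cY_i$ are projective. Thus $X_t$ is Moishezon, and it is an algebraic space by \cite{Art}. The locus where its birational map to the fibre of $\cY_i$ is a local isomorphism is Zariski open and quasi-projective. These loci cover $X_t$, so $X_t$ is a scheme.
\end{proof}

Corollary \ref{c:cy} follows, because a projective manifold with trivial canonical class is unobstructed by the Bogomolov--Tian--Todorov theorem \cite{Tian, Tod}.

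From now on, $X$ carries a symplectic form $\sigma$, and $Y$ is any projective minimal model. The form $\sigma|_U$ extends to a non-degenerate form on $Y_{\reg}$ and to a regular form on any resolution. So $Y$ is a projective symplectic variety with $\QQ$-factorial terminal singularities. For such a variety, Namikawa proved that $\Def(Y)$ is smooth and that every flat deformation is locally trivial; see \cite{Nam01a} and \cite{Nam06}. In particular, Theorem \ref{t:kur} applies. The next lemma adapts the period argument of \cite{Huy}.

\begin{lem}\label{l:curves} Suppose that $X$ is symplectic and that $S = \Def(Y)$. Let $F: \cY' \to \cZ$ be one of the deformed flopping contractions used in the proof of Theorem \ref{t:glue}. Then the exceptional locus of $F$ maps to a proper analytic subset of $S$.
\end{lem}
\begin{proof} Suppose that it maps onto $S$. Let $Y'$ be the central fibre of $\cY'$, and let $h \in H^2(Y', \CC)$ be the class of an ample line bundle. Since $Y'$ is $\QQ$-factorial with rational singularities, the second cohomology of a projective resolution is the direct sum of $H^2(Y', \CC)$ and the span of the exceptional divisors; see 12.1 in \cite{KM92}. Restriction therefore gives an isomorphism
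\[ H^2(Y', \CC) \cong H^2(U, \CC) \cong H^2(X, \CC). \]
On $X$, the class $h$ is that of a divisor, so it has type $(1,1)$.

Contraction with $\sigma$ identifies $H^1(X, T_X)$ with $H^{1,1}(X)$. By Theorem \ref{t:kur}, we can choose a disc $\Delta \subset S$ through $0$ whose Kodaira--Spencer class corresponds to $h$. We restrict all families to $\Delta$, which we take small enough that $\cX$ and $\cY'$ retract onto their central fibres.

The manifolds $X_t$ lie in class $\mathcal{C}$, so they have Hodge decompositions and constant Hodge numbers. Hence $\sigma$ extends to a holomorphic family of closed holomorphic $2$-forms $\sigma_t$. Let $\alpha(t) \in H^2(X, \CC)$ be the class of $\sigma_t$. By Griffiths' formula for the derivative of the period map, $\alpha'(0) = h + [\tau]$ for some holomorphic $2$-form $\tau$. We extend $\tau$ to $\tau_t$ and replace $\sigma_t$ by $\sigma_t - t\tau_t$, so that $\alpha'(0) = h$. We view $\alpha(t)$ also as a class in $H^2(Y', \CC) = H^2(\cY', \CC)$.

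We claim that $\alpha(t)$ has degree $0$ on every curve in $Y'_t$. Let $\cU$ be the largest common open subset of $\cX$ and $\cY'$. It contains $U$, so the complement of its fibre $U_t$ has codimension at least $2$ in $X_t$ and in $Y'_t$. Also $H^2(\cU, \CC) = H^2(\cX, \CC) = H^2(U, \CC)$. Therefore the class $\alpha(t)$ on $Y'_t$ and the class $[\sigma_t]$ on $X_t$ agree on $U_t$.

Take a projective resolution $q: W \to Y'_t$ that is an isomorphism over $U_t$ and admits a morphism $p: W \to X_t$. Then $q^*\alpha(t) - [p^*\sigma_t]$ is a linear combination of $q$-exceptional divisors. A holomorphic $2$-form vanishes on curves, so this combination is numerically trivial over $Y'_t$. By the Negativity Lemma, applied to its real and imaginary parts, it is zero. Every curve in $Y'_t$ is the image of a curve in $W$, and the claim follows.

By assumption, $F$ contracts a curve $C_t \subset Y'_t$ for every $t \in \Delta$. By part (1) of Lemma \ref{l:flop}, $h$ is locally over $\cZ$ the class of an $F$-ample line bundle, so $h \cdot C_t > 0$. The group $H_2(\cY', \ZZ)$ is countable, so one class $\beta$ equals $[C_t]$ for uncountably many $t$. The holomorphic function $\alpha(t) \cdot \beta$ then vanishes identically. Differentiating at $0$ gives $h \cdot \beta = 0$, which is a contradiction.
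\end{proof}

\begin{thm}[cf.\ Theorem \ref{t:symp}]\label{t:main} Suppose that $X$ is a smooth, complete variety with a holomorphic symplectic form. Then $X$ has a projective minimal model, and every such model $Y$ is smooth. The Kuranishi families $\cX \to S$ and $\cY \to S$ have the same smooth base, are fibrewise bimeromorphic, and are isomorphic over the complement $S^\circ$ of a proper analytic subset.
\end{thm}
\begin{proof} A model $Y$ exists by Lemma \ref{l:chart}. Theorems \ref{t:glue} and \ref{t:kur} give the two families and the bimeromorphic map between them. Let $S^\circ$ be the complement of the finitely many subsets provided by Lemma \ref{l:curves}. By part (2) of Lemma \ref{l:flop}, every map $\cY_i \dashrightarrow \cY$ is an isomorphism over $S^\circ$. By part (2) of Theorem \ref{t:glue}, $\cX \dashrightarrow \cY$ is then a local isomorphism at every point over $S^\circ$. It is proper and bimeromorphic, so it is an isomorphism over $S^\circ$.

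In particular, $Y_t$ is smooth for $t \in S^\circ$. Since $\cY \to S$ is locally trivial, $Y$ is smooth too.
\end{proof}

\begin{cor}[cf.\ Corollary \ref{c:coh}] There is a diffeomorphism $X \cong Y$ that preserves Chern classes and the Hodge decomposition. Some line bundle on $X$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.
\end{cor}
\begin{proof} Both families are smooth, so they are differentiably trivial over $S$, which we take to be a ball. For $t \in S^\circ$ we get a diffeomorphism $X \cong X_t \cong Y_t \cong Y$ that preserves Chern classes. Its action on cohomology does not depend on $t$, because $S^\circ$ is connected. This action matches the Hodge filtrations of $X_t$ and $Y_t$ for all $t \in S^\circ$, and hence for $t=0$ by continuity. An ample class on $Y$ then gives an integral $(1,1)$-class on $X$ with the required properties.
\end{proof}

\begin{rmk} The symplectic form is needed for the last two results. A $(-1,-1)$-curve on a Calabi--Yau threefold survives every small deformation. So a partial flop of such curves, as in the Introduction, keeps a homologically trivial effective curve and has no small K\"ahler deformation.
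\end{rmk}

\section{Existence of Projective Symplectic Resolutions}

A normal affine variety $B$ is \emph{conical symplectic} if it satisfies two conditions. First, $B_{\reg}$ carries a symplectic form that extends regularly to a resolution. Second, $\CC^*$ acts on $B$, contracting it to a point $b$ and scaling the form with positive weight. Such a variety has Gorenstein canonical singularities.

We use two theorems of Namikawa. Let $Y \to B$ be a projective crepant morphism with $Y$ $\QQ$-factorial and terminal. The first theorem says that it extends to a projective morphism $\cY \to \cB$ of flat Poisson deformations over $\mathbb{A}^1$, which is an isomorphism over $\mathbb{A}^1 \setminus \{0\}$. These families are $\CC^*$-equivariant, and the action contracts $\cB$ to $b$. They are the restrictions of the universal families of \cite{Nam15} to a general line. The second theorem says that $B$ has a projective crepant resolution if and only if it can be smoothed by a Poisson deformation \cite{Nam11}.

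\begin{thm}[cf.\ Theorem \ref{t:cone}] Suppose that $B$ is a conical symplectic variety, and that $X \to B$ is a proper, crepant, birational morphism from a smooth variety. Then $B$ admits a projective crepant resolution.
\end{thm}
\begin{proof} We are in case (b) of $(\dagger)$. Let $Y$ be a projective minimal model of $X$, and let $\cY \to \cB$ be as above. Theorem \ref{t:glue} gives a deformation $\cX$ of $X$. It is smooth over a disc, and it is proper and surjective over a neighbourhood of $b$ in $\cB$.

Over $t \neq 0$, the morphism $\cY \to \cB$ is an isomorphism. So is the first deformed contraction in each chain of flops, since it is a morphism over $\cB$. By part (2) of Lemma \ref{l:flop} and induction along the chain, every $\cY_i \to \cB$ is an isomorphism over $t \neq 0$. By part (2) of Theorem \ref{t:glue}, $\cX \to \cB$ is then a local isomorphism over $t \neq 0$.

It follows that $\cB \to \mathbb{A}^1$ is smooth at all points near $b$ outside the central fibre. The $\CC^*$-action moves any point of $\cB$ into this neighbourhood, so $B_t$ is smooth for $t \neq 0$. Thus $B$ has a Poisson smoothing, and hence a projective crepant resolution.
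\end{proof}

\begin{rmk} Consequently, any result that excludes projective symplectic resolutions of a conical symplectic variety also excludes proper ones, as long as the source is required to be a scheme. This applies, for instance, to quotients of symplectic vector spaces by finite groups and to normalised closures of nilpotent orbits.
\end{rmk}

\end{document}
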